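# Distribution of the Number of Correlated Spins in Critical Random Magnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** At the zero temperature critical point of the Random Field Ising Model on the Bethe lattice, the average number of spins coupled to a given spin at distance $\ell$ grows linearly with $\ell$. We derive rigorously the whole limiting distribution of this number. A fraction of order $1/\ell$ of the sites has of order $\ell^2$ partners at distance $\ell$, and the other sites have none. The rescaled distribution is universal and is not exponential. The total number of partners is finite, with a tail $n^{-1/3}$ whose amplitude and near-critical scaling function we obtain in closed form.

## I. Introduction

In a disordered magnet the average of a correlation function can be very different from its typical value [1]. The effect is extreme in the Random Field Ising Model (RFIM) on the Bethe lattice at zero temperature. There the effective coupling between two distant spins is usually exactly zero, and the transition is produced by the rare pairs for which it is not.

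Morone, Parisi and Ricci-Tersenghi [2] counted these pairs. Assuming that the coupling and the cavity field factorize at large distance, they found that the non-zero couplings at distance $\ell$ have a density proportional to $\ell^2\lambda^\ell e^{-\rho\ell J}$. Their main conclusion is that, at the critical point, the number $N_\ell$ of spins coupled to a given one at distance $\ell$ has an average proportional to $\ell$.

This distribution was later extended to include the two boundary fields, with its parameters fixed by consistency conditions, and it became the propagator of the loop expansion around the Bethe solution [3,4]. It has also been related to the extreme values of the cavity fields in the ordered phase [5]. These results concern one path at a time. Correlations among several spins have been studied for avalanches and soft clusters, which are sets of spins that flip together [3,6]. Avalanches have the usual mean field size exponent $\tau=3/2$. To our knowledge the distribution of $N_\ell$ has not been determined, so it is not known how the correlated pairs are shared among the sites.

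We solve this problem for every connectivity and a general class of field distributions, with no factorization assumption. The probability that $N_\ell>0$ decays as $1/\ell$, as in a critical branching process. Such a process, conditioned on survival, has a population of order $\ell$ with an exponential law [7]. Here the population is of order $\ell^2$, its law is not exponential, and the size exponent is $\tau=4/3$. The reason is that a coupling can cross sites whose cavity bias is saturated, provided that the accumulated excess of their fields is small. This excess acts as a random and growing distance from criticality.

A conditioned population of quadratic size also occurs, with different equations, in the Derrida–Retaux model [8]. Our method starts from the generating functions of branching theory [7]. We obtain the survival probability as a limit of solutions with diverging initial mass, an idea borrowed from the heat equation with absorption [9].

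Section II defines the model and states the results. Section III derives an exact recursion and a conservation law for it. Section IV takes the scaling limit at large distance, and Section V treats the total number of correlated spins. The Appendix shows that a critical point exists for Gaussian fields.

## II. The model

### A. Cavity solution and effective couplings

We consider

$$\mathcal H=-\sum_{\langle ij\rangle}\sigma_i\sigma_j-\sum_ih_i\sigma_i,\qquad \sigma_i=\pm1,$$

on the tree of coordination number $z+1\ge3$, rooted at a site $0$. The fields are independent, with a density $\varphi$ that is even, bounded, continuous and strictly positive.

Write $[x]=\max(-1,\min(1,x))$ and $x_+=\max(x,0)$. At zero temperature the cavity field $X_v$ and the cavity bias $u_v$ of a site $v\ne0$ satisfy

$$X_v=h_v+\sum_{c\text{ child of }v}u_c,\qquad u_v=[X_v]. \tag{1}$$

As in Ref. [2], we work with a symmetric cavity solution. This is a symmetric law $Q$ on $[-1,1]$ such that $u_v$ has law $Q$ when the $u_c$ are independent with law $Q$. One places independent $Q$-distributed biases at depth $n$ and applies (1) above them. These laws are consistent in $n$ and define the process on the infinite tree [10]. An overbar denotes the average over this process.

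Let $0,v_1,\dots,v_\ell=v$ be a path. Its inner spins feel the side fields $r_k=X_{v_k}-u_{v_{k+1}}$. Minimizing the energy over these spins leaves fields on $\sigma_0$ and $\sigma_v$ and a term $-J_v\sigma_0\sigma_v$. This defines the effective coupling $J_v\geq0$ of Ref. [2]. We study

$$N_\ell(j)=\#\{v\text{ at distance }\ell:\ J_v>j\},\qquad N_\ell=N_\ell(0),\qquad S=\sum_{\ell\ge1}N_\ell .$$

Put $p=\varphi*Q^{*(z-1)}$ and $p_2=\varphi*Q^{*(z-2)}$. For a signed measure $\mu$ on $[-1,1]$, let $K\mu$ be the restriction of $z\,p*\mu$ to $[-1,1]$. We identify a function on $[-1,1]$ with the measure having that density. We write $\|\mu\|$ for the total variation norm and $\langle\chi,\mu\rangle=\int\chi\,d\mu$.

The kernel of $K$ is symmetric, continuous and strictly positive. By the Perron–Frobenius–Jentzsch theorem its largest eigenvalue $\Lambda$ is simple and exceeds all others in modulus. Its eigenfunction $\psi$ is even, continuous and strictly positive, and we normalize it by $\int_{-1}^1\psi^2=1$. In the notation of Ref. [2], $\Lambda=z\lambda$, and the *critical point* is defined by $\Lambda=1$.

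The model will enter the results only through the constants

$$a=\int_{-1}^1\psi,\quad \kappa=\psi(1)^2,\quad b=\binom z2\langle\psi,p_2*\psi*\psi\rangle,\quad A=\frac{ab\kappa}2,\quad B=\frac{(z+1)a}{b}.$$

### B. Results

The limit law is described by an equation without parameters:

$$\boxed{\ \partial_tF=-xF+I-F^2,\qquad I(t,x)=\int_x^\infty F(t,y)\,dy\ }\qquad t>0,\ x\ge0. \tag{2}$$

Call a solution *admissible* if it is measurable, is $C^1$ in $t$ for each $x$, and satisfies $0\le F\le Ct^{-1}e^{-ctx}$ for some $c,C>0$. We shall prove that for each $s>0$ there is exactly one admissible solution $F_s$ with

$$\sup_xF(t,x)=O(t)\quad\text{and}\quad I(t,0)\to s\qquad(t\to0). \tag{3}$$

Let $G_s(t,x)$ be the solution, with $F=F_s$ and $G(0,x)=0$, of

$$\partial_tG=-2xG-G^2+2xF+2I. \tag{4}$$

We shall also prove that exactly one continuous, positive, exponentially decaying function $f$ on $[0,\infty)$ satisfies

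$$yf'=(1-y)f-f^2+\int_y^\infty f\qquad(y>0). \tag{5}$$

Let $g>1$ be the root of $g(g-1)=2\int_0^\infty f$.

**Theorem 1.** *At a critical point the following hold as $\ell\to\infty$.*

*(a) The probability of having a partner at distance $\ell$ satisfies*

$$\boxed{\ \mathbb P(N_\ell>0)\sim Bg/\ell\ }$$

*(b) Conditionally on $N_\ell>0$, the variable $N_\ell/(A\ell^2)$ converges in law to a strictly positive variable $W$ with*

$$\boxed{\ \overline{e^{-sW}}=1-G_s(1,0)/g\ }$$

*(c) There are $c,C>0$ such that $\mathbb P(N_\ell\ge w\ell^2\mid N_\ell>0)\le Ce^{-cw}$ for all $\ell$ and $w$. For every integer $k\ge1$,*

$$\overline{N_\ell^k}\sim BA^kw_k\,\ell^{2k-1},\qquad w_k=g\overline{W^k}.$$

*The first values are $w_1=2$, $w_2=3$ and $w_3=\frac{69}{10}+\frac65\log\frac32$.*

*(d) For $s>0$, $x\ge0$ and $j=x/(2\kappa\ell)$,*

$$\ell\left(1-\overline{e^{-sN_\ell(j)/(A\ell^2)}}\right)\to B\,G_s(1,x),\qquad \overline{N_\ell(j)}\sim(z+1)a^2\kappa\,\ell\,e^{-2\kappa\ell j}.$$

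The last formula has the form found in Refs. [2,3], with $\rho=2\psi(1)^2$. The factorization of Ref. [2] gives the approximate value $2\psi(1)/a$. The new content of the theorem is everything beyond this first moment. For example, part (c) gives the universal ratio

$$\frac{\overline{N_\ell}\;\overline{N_\ell^3}}{\big(\overline{N_\ell^2}\big)^2}\to\frac{23}{15}+\frac4{15}\log\frac32\approx1.64,$$

whereas an exponential $W$ would give $3/2$.

**Theorem 2.** *At a critical point $S$ is almost surely finite, and*

$$\boxed{\ \mathbb P(S>n)\sim\frac{\sqrt2\,B}{\Gamma(2/3)}\left(\frac{9A}{4n}\right)^{1/3}\ } \tag{6}$$

*More generally, take a sequence of models with $\Lambda\le1$ that converges to a critical one, with $\varphi$ converging uniformly and $Q$ weakly. Let $\theta\downarrow0$ along the sequence, put $\delta=(A\theta)^{1/3}$, and suppose that $(1-\Lambda)/\delta\to\varepsilon\in[0,\infty)$. Then*

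$$1-\overline{e^{-\theta S}}\sim B\,\delta\,G_*,$$

*where $F_*$ and $G_*$ are the positive roots of*

$$F_*\left(\varepsilon+\tfrac23F_*\right)^2=1,\qquad G_*(G_*+\varepsilon)=2F_*(F_*+\varepsilon). \tag{7}$$

In Sections III and IV we assume $\Lambda=1$. The letters $c,C$ denote positive constants that may change from line to line. In estimates for the tree they depend only on $z$, $\varphi$ and $Q$.

## III. How to compute the generating function

### A. Couplings in terms of cavity fields

The side fields of one path are the biases running along other paths, so different couplings are strongly dependent. We first express all of them through the same variables.

For a site $w\neq0$ and a descending path $w=v_1,\dots,v_k=v$, define

$$d^+(w,v)=\min_{1\le i\le k}\Big\{1+u_{v_i}-\sum_{i'<i}(X_{v_{i'}}-1)_+\Big\}.$$

Define $d^-(w,v)$ by reversing the signs of all $u$ and $X$.

**Lemma 1.** *If $w$ is the neighbour of the root on the path to $v$, then*

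$$2J_v=d^+(w,v)_++d^-(w,v)_+ .$$

*Both terms are positive only if $|X_{v_i}|<1$ along the whole path.*

*Proof.* Fix $\sigma_v=\pm1$. The biases along the path become $u_\ell^\pm=\pm1$ and $u_k^\pm=[r_k+u_{k+1}^\pm]$, and $2J_v=u_1^+-u_1^-$ (see also Ref. [5]). By monotonicity $u_k^-\le u_{v_k}\le u_k^+$.

Put $D_k=u_{v_k}-u_k^-$, so that $D_\ell=1+u_v$. Checking the cases $X_{v_k}\ge1$, $|X_{v_k}|<1$ and $X_{v_k}\le-1$ gives

$$D_k=[X_{v_k}]-[X_{v_k}-D_{k+1}]=\min\Big\{1+u_{v_k},\ \big(D_{k+1}-(X_{v_k}-1)_+\big)_+\Big\}.$$

Iteration gives $D_1=d^+(w,v)_+$. Symmetrically, $u_1^+-u_w=d^-(w,v)_+$. Finally, $u_{v_i}=\mp1$ for some $i$ forces $d^\pm\le0$. ∎

For $E\ge0$ let $\mathcal A_w^\pm(E)=\{v:d^\pm(w,v)>E\}$. The sites with $J_v>0$ in the branch of $w$ form the set $\mathcal A^+_w(0)\cup\mathcal A_w^-(0)$. The definition of $d^+$ gives the branching rule

$$\mathcal A_w^+(E)=\begin{cases}\emptyset,&u_w\le-1+E,\\[2pt] \{w\}\cup\bigcup_c\mathcal A_c^+\big(E+(X_w-1)_+\big),&u_w>-1+E,\end{cases} \tag{8}$$

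where $c$ runs over the children of $w$.

### B. The recursion and its conservation law

Let $Z_n(E)$ count the sites of $\mathcal A_w^+(E)$ at distance $n$ from $w$. For $\theta\in(0,\infty]$ define a measure $\nu_n^E$ by

$$\langle\chi,\nu_n^E\rangle=\overline{\chi(u_w)\big(1-e^{-\theta Z_n(E)}\big)}.$$

For $\theta=\infty$ the last factor is the indicator of $Z_n(E)>0$. The measure is at most $Q$ and is carried by $\Omega_E=(-1+E,1]$. It increases with $\theta$, decreases with $E$, and vanishes for $E\ge2$. Initially $\nu_0^E=(1-e^{-\theta})\mathbf 1_{\Omega_E}Q$.

The subtrees of the children are independent of each other and of $h_w$. Changing variable from $h_w$ to $X_w$ and using (8), we obtain the exact recursion

$$\boxed{\ \nu_{n+1}^E=\mathbf 1_{\Omega_E}\Psi(\nu_n^E)+\alpha_n(E)\,\delta_1,\qquad\alpha_n(E)=\int_0^\infty\Psi(\nu_n^{E+\xi})(1+\xi)\,d\xi\ } \tag{9}$$

Here $\delta_1$ is the unit mass at $1$, and

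$$\Psi(\nu)=\varphi*\big(Q^{*z}-(Q-\nu)^{*z}\big)=:z\,p*\nu-R(\nu).$$

To estimate $R$, note that for $q_i\in[0,1]$

$$q_1q_2\le\sum_iq_i-1+\prod_i(1-q_i)\le\sum_{i<k}q_iq_k,$$

and that the gap in the second inequality is at most the sum of the triple products. Apply this to the variables $1-e^{-\theta Z}$ of the children, and average with the weight $\varphi(x-\sum_cu_c)$. Uniformly for $x\in[-1,3]$ we get

$$c\|\nu\|^2\le R(\nu)\le C\|\nu\|^2,\qquad R(\nu)=\binom z2p_2*\nu*\nu+O(\|\nu\|^3). \tag{10}$$

The atom in (9) couples different values of $E$. The key observation is that a shifted integral removes this coupling from the linear part of the recursion. Define a measure $\tilde\nu_n^E$ on $\Omega_E$ by

$$\langle\chi,\tilde\nu_n^E\rangle=\int_0^\infty d\xi\int\chi(u-\xi)\,\nu_n^{E+\xi}(du).$$

**Lemma 2.** *The measure $\tilde\nu_{n+1}^E$ has a density on $\Omega_E$, equal to*

$$\int_0^\infty\Psi(\nu_n^{E+\xi})(y+\xi)\,d\xi=K\tilde\nu_n^E(y)-\int_0^\infty R(\nu_n^{E+\xi})(y+\xi)\,d\xi. \tag{11}$$

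*Proof.* Insert (9) in the definition and set $y=u-\xi$. The continuous part of (9) contributes the integral on the left of (11) over $0<\xi<1-y$. The atoms contribute the density $\alpha_n(E+1-y)$, which is the same integral over $\xi>1-y$. The equality in (11) follows from $p(y+\xi-u)=p(y-(u-\xi))$. ∎

Put

$$m_n(E)=\langle\psi,\nu_n^E\rangle,\qquad M_n(E)=\langle\psi,\tilde\nu_n^E\rangle.$$

Both decrease with $E$. Since $\psi$ is bounded above and below, $m_n(E)$ is comparable to $\|\nu_n^E\|$ and $M_n(E)$ is comparable to $\int_E^\infty m_n$. In particular $\alpha_n(E)\le CM_n(E)$.

We have $\langle\psi,K\mu\rangle=\langle\psi,\mu\rangle$. For $\mu\ge0$ and $E\le2$, positivity of the kernel also gives $\langle\psi,\mathbf 1_{\Omega_E}K\mu\rangle\le(1-cE)\langle\psi,\mu\rangle$. Pairing (11) and (9) with $\psi$ therefore yields

$$M_{n+1}(E)\le e^{-cE}M_n(E), \tag{12}$$

$$0\le M_n(0)-M_{n+1}(0)\le C\int_0^\infty m_n^2, \tag{13}$$

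$$m_{n+1}(0)\le m_n(0)-c\,m_n(0)^2+CM_n(0). \tag{14}$$

Thus $M_n(0)$ is conserved to linear order. Since $Q$ and $\psi$ are symmetric, its initial value is

$$M_0(0)=(1-e^{-\theta})\int Q(du)\int_{-1}^u\psi=(1-e^{-\theta})\,\frac a2. \tag{15}$$

### C. A uniform bound

**Lemma 3.** *For all $n\ge1$, $E\ge0$ and $\theta\in(0,\infty]$,*

$$m_n(E)\le C\min(1/n,\theta n)\,e^{-cnE}. \tag{16}$$

*Proof.* Let $\Xi_n=\max_{k\le n}(k+1)^2M_k(0)$. We first show that

$$m_n(0)\le C(1+\sqrt{\Xi_n})/(n+1). \tag{17}$$

Let $m^*=\max\psi$, which bounds every $m_k(0)$. Reduce $c$ in (14) so that $y-cy^2$ increases on $[0,2m^*]$. Choose $H\ge m^*$, of order $1+\sqrt{\Xi_n}$, with $cH^2\ge H+C\Xi_n$.

Suppose that $m_k(0)\le H/(k+1)$ for some $k<n$, as is true for $k=0$. If $H/(k+2)\ge m^*$, the same bound at $k+1$ is trivial. Otherwise $H/(k+1)\le2m^*$, and (14) gives

$$m_{k+1}(0)\le\frac H{k+1}-\frac H{(k+1)^2}\le\frac H{k+2}.$$

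This proves (17).

Next, split $\int_0^\infty m_n$ at $E$ and use (12):

$$M_n(0)\le CE\,m_n(0)+Ce^{-cnE}M_{\lfloor n/2\rfloor}(0).$$

With $E=L/(n+1)$ and $n\geq1$, this gives

$$(n+1)^2M_n(0)\le CL(1+\sqrt{\Xi_n})+Ce^{-cL}\,\Xi_n .$$

Fix $L$ so that $Ce^{-cL}\le1/2$. The right side increases with $n$, so $\Xi_n\le C(1+\sqrt{\Xi_n})+\Xi_n/2$. Hence $\Xi_n$ is bounded, uniformly in $\theta$.

Equations (13)–(15) also give $M_n(0)\le C\theta$ and $m_n(0)\le C\theta(n+1)$. With $\gamma_n=\min(1/n,\theta n)$, we have therefore shown

$$m_n(0)\le C\gamma_n,\qquad M_{\lfloor n/2\rfloor}(0)\le C\gamma_n/n.$$

The first bound proves (16) for $E\le1/n$. For $E>1/n$, monotonicity gives $m_n(E)\le CM_n(E/2)/E$, and we conclude with (12) and the second bound. ∎

## IV. Computing the scaling limit

### A. The limit equation

The operator $K$ maps measures boundedly into $L^2$, where it has a spectral gap. So there is $\vartheta<1$ such that

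$$\|K^n\mu-\Lambda^n\langle\psi,\mu\rangle\psi\|\le C\vartheta^n\|\mu\|. \tag{18}$$

For $E\le2$, write (9) as $\nu_{n+1}^E=K\nu_n^E+\beta_n^E$, where

$$\beta_n^E=-\mathbf 1_{[-1,-1+E]}K\nu_n^E-\mathbf 1_{\Omega_E}R(\nu_n^E)+\alpha_n(E)\delta_1 .$$

Lemma 3 gives $\|\beta_n^E\|\le C/(n+1)^2$. Iterating and using (18), we obtain, uniformly in $E$ and $\theta$,

$$\|\nu_n^E-m_n(E)\psi\|\le C/n^2. \tag{19}$$

Now insert (19) in $m_{n+1}(E)-m_n(E)=\langle\psi,\beta_n^E\rangle$. For fixed $L$, uniformly in $E\le L/n$ and in $\theta$, we find

$$m_{n+1}(E)-m_n(E)=-\kappa E\,m_n(E)-b\,m_n(E)^2+\kappa\int_E^\infty m_n+o(n^{-2}). \tag{20}$$

The first term uses the continuity of $\psi$ at $-1$, and the second uses (10). For the third, split the integral defining $\alpha_n$ at $\xi=L'/n$. Below this point the integrand is $m_n(E+\xi)\psi(1)+o(1/n)$, because $z\,p*\psi$ is continuous and equals $\psi(1)$ at $1$. Above it, the contributions to $\alpha_n$ and to $\int m_n$ are at most $Ce^{-cL'}/n^2$. We let $n\to\infty$ and then $L'\to\infty$.

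Fix $s\in(0,\infty]$, set $\theta=s/(A\ell^2)$, and define

$$F^{(\ell)}(t,x)=b\ell\,m_{\lceil\ell t\rceil}\!\left(\frac x{\kappa\ell}\right).$$

These functions decrease in $x$. For $t,t'\ge t_0>0$ they are bounded, and their values at $t$ and $t'$ differ by at most $Ct_0^{-2}(|t-t'|+1/\ell)$. By Helly's theorem, applied at rational $t$, every subsequence has a further subsequence that converges at every $(t,x)$.

By Lemma 3 any limit $F$ satisfies

$$0\le F\le C\min(1/t,st)\,e^{-ctx}, \tag{21}$$

with constants independent of $s$. Summing (20) and using dominated convergence gives (2) in integrated form. Since $F$ and $I$ are continuous in $t$, the limit is an admissible solution.

For $s<\infty$ we must identify the initial condition. Uniform continuity of $\psi$ and (16) give $M_n(0)=\int_0^\infty m_n+o(n^{-2})$. Hence $b\kappa\ell^2M_{\lceil\ell t\rceil}(0)\to I(t,0)$. By (15), $b\kappa\ell^2M_0(0)\to s$. By (13) and (16),

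$$0\le M_0(0)-M_n(0)\le C\theta^2n^2.$$

Therefore $0\le s-I(t,0)\le Cs^2t^2$, and (3) holds.

### B. Uniqueness

**Lemma 4.** *(i) At most one admissible solution satisfies (3).*

*(ii) At most one admissible solution has $tF(t,x)$ bounded away from zero on $\{tx\le11\}$.*

*Proof.* (i) Integrating (2) in $x$ gives $\partial_tI=-xI-\int_x^\infty F^2$. By (3), $I(0^+,x)=s$ for every $x$. Solving this equation and then (2) by variation of constants, we get

$$F(t,x)=s\,te^{-tx}-\int_0^tT_{t-\tau}\big[F(\tau,\cdot)^2\big](x)\,d\tau, \tag{22}$$

where

$$T_t\chi(x)=e^{-tx}\Big(\chi(x)+t\int_x^\infty\chi\Big).$$

The operator $T_t$ is positive and preserves $\int_0^\infty\chi$, so it is a contraction in $L^1$. The solutions are bounded and have $L^1$ norm at most $s$. By Gronwall's inequality two solutions agree in $L^1$ at each time, and so they have the same $I$. For each $x$, Eq. (2) is then an ordinary differential equation with initial value zero, so they agree everywhere.

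(ii) Let $F_1,F_2$ be two such solutions, with $F_i\ge c_0/t$ when $y:=tx\le11$. Define

$$\mathcal L\chi=\partial_t\chi+(x+F_1+F_2)\chi-\int_x^\infty\chi .$$

The difference $D=F_2-F_1$ satisfies $\mathcal LD=0$, while $\mathcal LF_1=F_1F_2$.

For $\Phi=t^{-1}(1+y)^{-3}$ we have $\partial_t\Phi\ge-4\Phi/t$ and $\int_x^\infty\Phi=(1+y)\Phi/(2t)$. Thus

$$\mathcal L\Phi\ge\frac{y-9}{2t}\,\Phi .$$

Put $V=F_1+c_0^2\Phi/9$, which is comparable to $\Phi$. For $y\le11$ we have $\mathcal LV\ge c_0^2/(2t^2)$, and for $y\ge11$ we have $\mathcal LV\ge c_0^2\Phi/(9t)$. Hence $\mathcal LV\ge\omega V/t$ everywhere, for some $\omega>0$.

Choose $C_0$ with $|D|\le C_0V$ everywhere. For $t_0>0$, the function

$$Y=C_0(t_0/t)^\omega V-D$$

satisfies $\mathcal LY\ge0$ and $Y(t_0,\cdot)\ge0$. Its negative part $Y_-$ is at most $|D|$, so it decays exponentially in $x$. For almost every $t$ it obeys

$$\partial_tY_-\le-xY_-+\int_x^\infty Y_- .$$

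The right side has zero integral over $x$. So $Y\ge0$ for almost every $x$, at every $t\ge t_0$. Then $\int_x^\infty Y\ge0$, and $\mathcal LY\ge0$ gives $Y\ge0$ for every $x$.

Letting $t_0\to0$ gives $D\le0$. Exchanging $F_1$ and $F_2$ completes the proof. ∎

By (i), $F_s$ exists and $F^{(\ell)}\to F_s$ along the full sequence when $s<\infty$. The functions $F_s$ increase with $s$, because $m_n$ increases with $\theta$. By (21) their limit $F_\infty$ is an admissible solution.

Uniqueness also gives $F_s(t,x)=\zeta F_{s/\zeta^2}(\zeta t,x/\zeta)$ for every $\zeta>0$. Consequently

$$F_\infty(t,x)=t^{-1}f(tx),\qquad f=F_\infty(1,\cdot).$$

From (21) and (22), $f(x)\ge F_s(1,x)\ge se^{-x}-Cs^2$ for every $s$. Optimizing in $s$ gives $f(x)\ge ce^{-2x}$.

Now consider $\theta=\infty$. Every subsequential limit of $F^{(\ell)}$ dominates all the $F_s$, and hence dominates $F_\infty$. By (ii) it equals $F_\infty$. This is the step that rules out an additional set of surviving sites with $o(\ell^2)$ partners.

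Substituting $F_\infty$ in (2) gives (5) for $x>0$, and $f(0)^2-f(0)=\int_0^\infty f$ for $x=0$. Since $f$ is bounded and monotone, the right side of (5) has a limit as $y\to0$, and this limit must be zero. So $f(0^+)$ is the positive root of the same quadratic equation, and $f$ is continuous. Conversely, a continuous, positive, exponentially decaying solution of (5) defines a solution of the type considered in (ii). It is therefore unique.

### C. From the one-sided sets to $N_\ell$

For $E<1$, define $\hat Z_n$, $\hat\nu_n^E$ and $\hat m_n$ as before, using the set $\mathcal A_w^+(E)\cup\mathcal A_w^-(E)$. By symmetry $m_n\le\hat m_n\le2m_n$.

If $|u_w|<1-E$, both sets are passed to the children with $E$ unchanged. If $u_w\ge1-E$, the set $\mathcal A_w^-(E)$ is empty. Thus

$$\hat\nu_{n+1}^E=\mathbf 1_{\{|u|<1-E\}}\Psi(\hat\nu_n^E)+\mathbf 1_{[1-E,1]}\nu_{n+1}^E+\big(\mathbf 1_{[1-E,1]}\nu_{n+1}^E\big)^{\rm refl},$$

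where the last term is the image of the previous one under $u\to-u$.

The right side differs from $K\hat\nu_n^E$ by $O(n^{-2})$, so (19) holds for $\hat\nu_n^E$. The computation leading to (20) now gives

$$\hat m_{n+1}-\hat m_n=-2\kappa E\,\hat m_n-b\,\hat m_n^2+2\kappa E\,m_n+2\kappa\int_E^\infty m_n+o(n^{-2}).$$

For fixed $x$, every subsequential limit $G$ of $b\ell\,\hat m_{\lceil\ell t\rceil}(x/\kappa\ell)$ therefore solves (4), with $F\le G\le2F$. For $s<\infty$ this forces $G(0^+,x)=0$, so $G=G_s$.

For $s=\infty$ and $x=0$, Eq. (4) reads $G'=-G^2+g(g-1)/t^2$. Hence

$$(G-g/t)'=-(G+g/t)(G-g/t).$$

Since $0\le G\le C/t$, this gives $|G(t)-g/t|\le C(t_0/t)^g/t_0$ for $t_0<t$. As $g>1$, letting $t_0\to0$ proves $G=g/t$. The same argument applies to the increasing limit of $G_s(t,0)$ as $s\to\infty$, so that

$$\lim_{s\to\infty}G_s(1,0)=g. \tag{23}$$

By Lemma 1, $N_\ell$ is a sum of $z+1$ independent copies of $\hat Z_{\ell-1}(0)$. Using (19),

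$$1-\overline{e^{-\theta N_\ell}}=1-\big(1-\|\hat\nu^0_{\ell-1}\|\big)^{z+1}=(z+1)a\,\hat m_{\ell-1}(0)+O(\ell^{-2}). \tag{24}$$

Taking $\theta=\infty$ proves part (a) of Theorem 1.

Dividing (24) by $\mathbb P(N_\ell>0)$ shows that the conditional Laplace transform tends to $1-G_s(1,0)/g$. This function tends to $1$ as $s\to0$, by (21), and to $0$ as $s\to\infty$, by (23). It is thus the transform of a probability law on $(0,\infty)$, which proves (b).

For $j>0$, Lemma 1 shows that $N_\ell(j)$ differs from the sum of the $z+1$ variables $\hat Z_{\ell-1}(2j)$ only through paths on which all $|X|<1$. The mean number of these paths is

$$(z+1)\big\|K^{\ell-1}(\mathbf 1_{(-1,1)}Q)\big\|\le C.$$

They change the Laplace transform by at most $C\theta=O(\ell^{-2})$. This proves the first statement of (d).

### D. Tail and moments

Repeat the definitions of Section III B with $e^{\theta Z}-1$ in place of $1-e^{-\theta Z}$, where $0<\theta\le1$. Equation (9) and Lemma 2 remain valid with

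$$\Psi(\nu)=\varphi*\big((Q+\nu)^{*z}-Q^{*z}\big).$$

When $\|\nu\|\le1$ this is at most $z\,p*\nu+C\|\nu\|^2$. As long as $\|\nu_n^0\|\le1$, the new quantities at $E=0$ therefore satisfy

$$M_{n+1}\le(1+Cm_n)M_n,\qquad m_{n+1}\le(1+Cm_n)m_n+CM_n,$$

with $m_0,M_0\le C\theta$.

Suppose that $m_k\le(\min\psi)/\ell$ for all $k\le n$, where $n<\ell$. The two inequalities give $M_k\le C\theta$ for $k\le n$, and then $m_{n+1}\le C\theta\ell$. The induction closes for $\theta=c/\ell^2$ with $c$ small.

Now $N_\ell$ is at most a sum of $2(z+1)$ variables distributed as $Z_{\ell-1}(0)$. By convexity, with a smaller $c$,

$$\overline{e^{cN_\ell/\ell^2}}-1\le C/\ell .$$

Together with (a) and (b), this proves the tail bound and the convergence of all moments in (c).

To evaluate the moments, put $e_t(x)=te^{-tx}$. Then

$$T_te_\tau=e_{t+\tau},\qquad e_te_\tau=\frac{t\tau}{t+\tau}\,e_{t+\tau}.$$

Iterating (22) for $t\le1$, with remainders controlled in $L^1\cap L^\infty$ by (21), we find

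$$F_s=s\,e_t-\frac{s^2}2\int_0^t\tau\,e_{t+\tau}\,d\tau+O(s^3).$$

Since $\partial_tI(t,0)=-\int_0^\infty F_s^2$, it follows that

$$I(t,0)=s-\frac{s^2t^2}4+\frac{s^3t^4}4\int_0^1\frac{\tau(1+\tau)}{2+\tau}\,d\tau+O(s^4).$$

The last integral equals $2\log\frac32-\frac12$. Equation (4) then gives

$$G_s(1,0)=2s-\frac32s^2+\Big(\frac{23}{20}+\frac15\log\frac32\Big)s^3+O(s^4),$$

which yields $w_1$, $w_2$ and $w_3$.

For general $x$, Eq. (4) gives $G_s(1,x)=2se^{-x}+O(s^2)$. The bound $\overline{N_\ell(j)^2}\le C\ell^3$ allows us to pass to the limit in the first order in $s$. We get $\overline{N_\ell(j)}\sim2AB\,\ell e^{-x}$, which completes the proof of Theorem 1.

## V. The total number of correlated spins

We now prove Theorem 2. Along the sequence of models, $p$ and $p_2$ converge locally uniformly. Hence $\psi$ converges uniformly, and (10) and (18) hold with uniform constants from some point on.

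Define $\nu^E$, $\alpha(E)$, $m(E)$ and $M(E)$ as in Section III B, with $Z_n(E)$ replaced by the total size of $\mathcal A^+_w(E)$. We do not assume that this size is finite. Rule (8) gives

$$\nu^E=(1-e^{-\theta})\mathbf 1_{\Omega_E}Q+e^{-\theta}\big(\mathbf 1_{\Omega_E}\Psi(\nu^E)+\alpha(E)\delta_1\big). \tag{25}$$

The calculation of Lemma 2 applies to the bracket. Since $\Lambda\le1$, the arguments for (12) and (14) give

$$M(E)\le C\theta/E,\qquad m(0)^2\le C\big(\theta+M(0)\big).$$

Splitting $\int m$ at $E=\delta$ gives $M(0)\le C(\delta\,m(0)+\delta^2)$. These inequalities imply $m(0)\le C\delta$. Using also $m(E)\le CM(E/2)/E$, we obtain

$$m(E)\le C\delta\min\big(1,(\delta/E)^2\big). \tag{26}$$

It follows that $\|\nu^E-K\nu^E\|\le C\delta^2$. Applying powers of $K$ to this difference and summing with (18) gives $\|\nu^E-m(E)\psi\|\le C\delta^2$.

We now pair (25) with $\psi$ as in (20), using (26) for the tails of the integrals. Uniformly for bounded $E/\delta$,

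$$(1-\Lambda+\kappa E)\,m(E)+b\,m(E)^2=\kappa\int_E^\infty m+o(\delta^2).$$

The source $\theta$, which is of order $\delta^3$, is invisible in this equation. The conservation law recovers it. Indeed, Lemma 2 and (15) give the exact identity

$$M(0)=(1-e^{-\theta})\frac a2+e^{-\theta}\Big(\Lambda M(0)-\int_0^\infty\! d\xi\int_{-1}^1\psi(y)\,R(\nu^\xi)(y+\xi)\,dy\Big).$$

With (10) and (26), this becomes

$$(1-\Lambda)\int_0^\infty m+b\int_0^\infty m^2=\frac{a\theta}2+o(\delta^3).$$

By Helly's theorem, $b\,m(\delta x/\kappa)/\delta$ has pointwise subsequential limits $F(x)\le C\min(1,x^{-2})$. With $I(x)=\int_x^\infty F$, dominated convergence gives

$$(x+\varepsilon)F+F^2=I,\qquad\varepsilon I(0)+\int_0^\infty F^2=1. \tag{27}$$

The second equation shows that $I(0)>0$. Solving the first for $F$ then shows that $F$ is $C^1$, and differentiation gives $(x+\varepsilon+2F)F'=-2F$. Consequently both

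$$F\Big(x+\varepsilon+\tfrac23F\Big)^2\qquad\text{and}\qquad(x+\varepsilon)I+\int_x^\infty F^2$$

have zero derivative. As $x\to\infty$, both equal $(x+\varepsilon)^2F+o(1)$, so the two constants coincide. The second is $1$ by (27). Hence $F(0)=F_*$ and $I(0)=F_*(F_*+\varepsilon)$.

For the union $\mathcal A_w^+(0)\cup\mathcal A_w^-(0)$, the analogue of (25) is

$$\hat\nu=(1-e^{-\theta})Q+e^{-\theta}\big(\mathbf 1_{(-1,1)}\Psi(\hat\nu)+\alpha(0)(\delta_1+\delta_{-1})\big),$$

and $\hat m=\langle\psi,\hat\nu\rangle\le2m(0)$. The same estimates show that every limit $G$ of $b\hat m/\delta$ satisfies $\varepsilon G+G^2=2I(0)$. Thus $G=G_*$. Combining the $z+1$ branches as in (24) gives $1-\overline{e^{-\theta S}}\sim B\delta G_*$.

At the critical point $\varepsilon=0$, so $F_*=(9/4)^{1/3}$ and $G_*=\sqrt2F_*$. Therefore

$$1-\overline{e^{-\theta S}}\sim\sqrt2\,B\,(9A\theta/4)^{1/3},$$

and $S$ is almost surely finite. For $0<\gamma<1$, Karamata's Tauberian theorem states that $1-\overline{e^{-\theta S}}\sim C\theta^\gamma$ is equivalent to $\mathbb P(S>n)\sim Cn^{-\gamma}/\Gamma(1-\gamma)$ [11]. This proves (6).

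## VI. Summary and conclusion

The linear growth of the number of correlated pairs at the zero temperature critical point is the product of a probability of order $1/\ell$ and a population of order $\ell^2$. We have computed both amplitudes, the limiting law of the population, and its dependence on a threshold for the coupling. After rescaling, these depend neither on the connectivity nor on the field distribution.

The spins coupled to a given one form a finite cluster with size exponent $\tau=4/3$, in the sense that $\mathbb P(S>n)\propto n^{1-\tau}$. Near the transition the characteristic size grows as $(1-z\lambda)^{-3}$, and the scaling function is algebraic. These clusters thus belong to a different universality class from avalanches.

The results also hold, with $|J_v|$ in place of $J_v$, for the cavity solution of the $\pm1$ spin glass in a symmetric random field. On a tree, the gauge transformation discussed in Ref. [2] removes the signs of the couplings and leaves the law of the fields unchanged.

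Our theorems concern the symmetric cavity solution on the infinite tree. We have not addressed the uniqueness of the critical point or the convergence of ground states of finite random graphs to this solution. The number $g$ is determined by (5), but we have no closed form for it.

## Appendix: Existence of a critical point

Let the fields be Gaussian with variance $\Delta^2$. We show that for every $z\ge2$ some $\Delta$ admits a symmetric cavity solution with $\Lambda=1$.

For large $\Delta$, every solution has $\Lambda\le2z\sup\varphi<1$.

For small $\Delta$, put $\chi(x)=(1-|x|/2)_+$ and $U=u_1+\dots+u_{z-1}$. The constant test function gives

$$\Lambda/z\ge\overline{\chi(h+U)}\ge\overline{\chi(U)}-\Delta/2 .$$

Suppose first that $z\ge3$. Let $U_k$ be $U$ with its first $k$ terms reversed in sign. All the $U_k$ have the same law, consecutive ones differ by at most $2$, and $U_{z-1}=-U_0$. Some consecutive pair therefore straddles zero and has $\chi(U_k)+\chi(U_{k+1})\ge1$. Since $\chi(U_{z-1})=\chi(U_0)$, we get $\sum_{k=0}^{z-2}\chi(U_k)\ge1$. Hence $\overline{\chi(U)}\ge1/(z-1)$.

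For $z=2$, the cavity equation and symmetry give

$$\overline{|u|}\le\Delta+\tfrac12+\tfrac12\,\overline{\big||u_1|-|u_2|\big|}\le\Delta+\tfrac34,$$

so that $\Lambda/2\ge5/8-\Delta$. In both cases every symmetric solution has $\Lambda>1$ for small $\Delta$.

Browder's theorem [12] states that, for a jointly continuous family of self-maps of a nonempty compact convex subset of a locally convex space, indexed by a compact interval, some connected set of fixed points projects onto the whole interval. Apply it to the cavity map on the symmetric laws on $[-1,1]$, with the weak topology. Since $\Lambda$ is continuous in $(\Delta,Q)$, it takes the value $1$ on this connected set.

## References

[1] B. Derrida and H. Hilhorst, J. Phys. C **14**, L539 (1981).

[2] F. Morone, G. Parisi and F. Ricci-Tersenghi, Phys. Rev. B **89**, 214202 (2014), arXiv:1308.2037.

[3] M. C. Angelini, C. Lucibello, G. Parisi, F. Ricci-Tersenghi and T. Rizzo, Proc. Natl. Acad. Sci. USA **117**, 2268 (2020), arXiv:1906.04437.

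[4] M. C. Angelini, C. Lucibello, G. Parisi, G. Perrupato, F. Ricci-Tersenghi and T. Rizzo, Phys. Rev. Lett. **128**, 075702 (2022), arXiv:2103.17080.

[5] G. Perrupato, M. C. Angelini, G. Parisi, F. Ricci-Tersenghi and T. Rizzo, arXiv:2207.06142.

[6] M. C. Angelini, S. Palazzi, G. Parisi and T. Rizzo, arXiv:2502.21089 and arXiv:2602.03488.

[7] K. B. Athreya and P. E. Ney, *Branching Processes* (Springer, 1972).

[8] Y. Hu, B. Mallein and M. Pain, *An exactly solvable continuous-time Derrida–Retaux model*, arXiv:1811.08749.

[9] S. Kamin and L. A. Peletier, Proc. Amer. Math. Soc. **95**, 205 (1985); H. Brezis, L. A. Peletier and D. Terman, Arch. Rational Mech. Anal. **95**, 185 (1986).

[10] D. J. Aldous and A. Bandyopadhyay, Ann. Appl. Probab. **15**, 1047 (2005).

[11] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Sec. XIII.5.

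[12] F. E. Browder, Summa Brasil. Math. **4**, 183 (1960).
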